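# Optimal Extraction of Indistinguishable Near-Infrared Photons from Spectrally Diffusing Color Centers in hBN

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oxygen-related color centers in hexagonal boron nitride (hBN) emit bright, pure near-infrared single photons, but their narrowest reported line is about 30 times wider than the lifetime limit. Here, we determine theoretically how efficiently such an emitter can deliver identical photons when its frequency is unknown in every cycle. We allow any linear photonic structure and any modulation, at fixed coupling $g$, decay rate $\gamma$ and diffusion width $W$. For broad lines and large $C=2\pi g^2/(\gamma W)$, the minimum failure probability is $\ln C/(2C)+O(1/C)$ for flat-top and Gaussian lines, and $(\ln C)^2/(\pi C)$ to leading order for Lorentzian lines. A determinant inequality gives the lower bound, and sweeping the emitter through one cavity attains it with unit indistinguishability. In the same limit, the yield of every static structure vanishes. With reported hBN parameters and an ideal cavity, a 49 GHz flat-top line gives identical photons with probability at least 62%, compared with at most 26% for emission from any static structure.

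---

Color centers in hBN now provide single photons across much of the near-infrared (NIR). Doan *et al.* [1] used an oxygen plasma to create single quantum emitters (SQEs) between 700 and 971 nm, with MHz brightness and purity up to 99.9%. Site-selective activation has since been demonstrated [2]. Coherence remains the weak point. The linewidths of Ref. [1] are 14–49 GHz under non-resonant pumping and 2.7 GHz at best, whereas the reported 1.74 ns lifetime corresponds to 91 MHz. For a Lorentzian line of 2.7 GHz, independently emitted photons overlap by only about 3%. Two-photon interference has been observed from blue hBN centers [3], but was not reported for these NIR centers.

Several strategies address excess broadening. Single, cascaded and plasmonic–dielectric cavities can funnel the emission of a rapidly dephased emitter into a narrow line, at a large cost in efficiency [4–6]. Trains of optical $\pi$ pulses counteract slow spectral diffusion [7], and have recently narrowed an absorption line fourfold [8]. Stark control of an emitter in a cavity was proposed for removing timing jitter [9], and adiabatic sweeps have long been known to tolerate frequency offsets [10]. Efficiency limits have also been derived for specific cavity architectures [11,12].

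These works analyze particular devices or protocols. To our knowledge, the best performance that a spectrally diffusing SQE can reach, over all structures and all modulations, has not been determined.

Here, we find this optimum for broad lines, including the leading constant at large cooperativity. The results are analytical. They improve no measured record, but they establish how far the emitters of Ref. [1] can be taken and identify a protocol that cannot be beaten at leading order.

## Results and Discussion

**Emitter Model.** The SQE is excited at $t=0$. Its detuning $\delta$ has probability density $p(\delta)$, is constant during one emission, and is unknown to the controller. In the rotating-wave approximation, the excited-state amplitude $a$ and the one-photon wavefunction $\psi$ obey

$$
i\dot a=\left[\delta+s(t)-\tfrac{i\gamma}{2}\right]a+\langle v(t),\psi\rangle,\qquad i\dot\psi=h(t)\psi+v(t)a, \tag{1}
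$$

with $a(0)=1$ and $\psi(0)=0$. The rate $\gamma$ includes nonradiative, sideband and free-space decay. The function $s$ is an applied Stark shift. The Hamiltonian $h(t)$ generates a unitary evolution on any number of optical modes, including waveguides and loss reservoirs.

The controls $s$ and $v$ are piecewise continuous, and the only constraint on their size is the total zero-phonon coupling, $\|v(t)\|\le g$. The model therefore covers cavity networks, filters, Q-switches and modulators.

At a readout time $T$, the photon state is $\rho=\int p\,|\psi\rangle\langle\psi|\,d\delta$. The efficiency is $\eta=\operatorname{tr}\rho$ and the indistinguishability is $I=\operatorname{tr}\rho^2/\eta^2$. We define the yield as the probability of emission into one fixed mode $u$:

$$
Y=\max_{\|u\|=1}\int p(\delta)\,|\langle u,\psi(T)\rangle|^2\,d\delta . \tag{2}
$$

Since $Y$ is the largest eigenvalue of $\rho$, we have $\eta I\le Y$, and this remains true after any filtering. We write $Y_{\rm opt}$ for the supremum over all structures, controls and readout times.

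**Static Photonic Structures.** Suppose that $s$, $v$ and $h$ are constant, and let $p_{\max}$ be the peak of $p$. Energy conservation then limits how much frequency information the structure can erase (Methods A):

$$
\limsup_{T\to\infty}Y\le 2\pi g\,p_{\max},\qquad Y\le4\pi g\,p_{\max}\ \text{ for every }T. \tag{3}
$$

The first bound applies to ordinary emission, as in Purcell enhancement and funneling. The second also covers a fixed cavity that is emptied at a chosen time. For a line of width $W\gg g$, both are of order $g/W$, however small $\gamma$ is.

**Swept Extraction.** Now couple the SQE to one lossless cavity mode and apply a linear Stark ramp of slope $\alpha$. Each value of $\delta$ crosses resonance at its own time, but every crossing fills the same mode. The unknown frequency affects only the amplitude of that mode. After the cavity is opened, $I=1$ and $Y=\eta$.

Consider a flat-top line of full width $W$ whose nearest edge starts a distance $D\ge\gamma$ from resonance. Set $\nu=g^2/\alpha$ and $\epsilon=2\pi\nu$. For a ramp continued far past resonance, Methods B gives

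$$
Y\ge(1-e^{-\epsilon})\left[e^{-\gamma(D+W/2)/(2\alpha)}-\frac{k_1}{W}\ln\!\Big(1+\frac WD\Big)-\frac{k_2}{D(D+W)}\right]_+^2 , \tag{4}
$$

where $[x]_+=\max(x,0)$ and

$$
k_1=\frac{g\,e^{-\epsilon/4}}{\sqrt\epsilon}+\frac{\nu\gamma}{2},\qquad k_2=g^2\sqrt{1+\nu^2}\,e^{\epsilon/8}.
$$

A fast ramp leaves the transfer incomplete, while a slow ramp allows the SQE to decay first. The balance is set by the cooperativity

$$
C=\frac{2\pi g^2}{\gamma W}. \tag{5}
$$

**Limit for Arbitrary Structures.** A more elaborate device could extract the excitation quickly into many modes and then try to recombine them, possibly by scattering from the SQE again. Our central result bounds all such strategies.

*For a flat-top line with $W\ge\gamma$, every system of the form of Eq. (1) satisfies*

$$
1-Y\ \ge\ \frac12\,\frac{\ln(1+C)}{C+\ln(1+C)}-\vartheta, \tag{6}
$$

*where*

$$
\vartheta=\frac{\gamma}{W}\left\{1+\frac\pi2+\frac1\pi\ln\frac W\gamma\left[1+\ln\Big(1+\frac{2W}{\gamma}\Big)\right]\right\}.
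$$

The proof is in Methods C. It restricts neither the number of modes nor the duration or speed of the controls. The term $\vartheta$ comes from the edges of the line and vanishes as $W/\gamma\to\infty$.

Equation (6) also holds with additional, independent classical frequency noise. Each realization of that noise can be absorbed into $s(t)$, and the bound holds for every $u$.

**Optimal Yield and Lineshape.** We define the broad-line limit as $W/g\to\infty$ at fixed $C$ and fixed lineshape. Let $\mathcal E$ be any limit point of $1-Y_{\rm opt}$. The upper and lower bounds then agree at leading order in large $C$ (Methods D).

*Let $p$ be symmetric, nonincreasing in $|\delta|$ and of finite variance, and define $W=4\langle|\delta|\rangle$. For $C\ge1$,*

$$
\frac{\ln C-c_p}{2C}\ \le\ \mathcal E\ \le\ \frac{\ln C+1+\ln2}{2C}, \tag{7}
$$

*where $c_p$ depends only on the lineshape. For a Lorentzian line of full width at half maximum $W$,*

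$$
\mathcal E=\frac{(\ln C)^2}{\pi C}+O\!\left(\frac{\ln C}{C}\right). \tag{8}
$$

For a flat-top line, $4\langle|\delta|\rangle$ is the full width and $c_p=1$. For a Gaussian line, it is 1.36 times the full width at half maximum.

One cavity attains both leading terms, using a sweep that visits the most probable detunings first. This protocol has $I=1$, so Eqs. (7) and (8) also give the optimum of $\eta I$.

These results have two consequences. First, at a fixed target yield, the tolerable linewidth grows from order $g$ for static structures to order $g^2/\gamma$. Second, the logarithm is the cost of making the photons identical. A flat band of modes covering a flat-top line gives the golden-rule rate $C\gamma$ and fails with probability only $1/(1+C)$, but its photons retain the value of $\delta$.

**Application to NIR Centers in hBN.** From Ref. [1] we take $\gamma/2\pi=91.5$ MHz, a wavelength of 860 nm, a Debye–Waller factor of 0.487 and the calculated radiative lifetime of 127 ns. The last two give a zero-phonon rate $\gamma_{\rm ZPL}=3.8\times10^6\ {\rm s^{-1}}$. For an aligned dipole at the field maximum, the Purcell formula gives

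$$
g^2=\frac{3}{16\pi^2}\,\omega\,\gamma_{\rm ZPL}\,\frac{(\lambda/n)^3}{V}.
$$

A mode volume $V=(\lambda/n)^3$ yields $g/2\pi=2.0$ GHz. Table I evaluates the bounds for the two widest instrument-corrected, zero-power linewidths in Ref. [1], 80.5 and 200.8 μeV.

**Table I.** Bounds on $Y$ for flat-top lines. No asymptotic approximation is used.

| $W/2\pi$ | $C$ | $\epsilon$ | $D/2\pi$ | Static emission, Eq. (3) | Linear ramp, Eq. (4) | Any structure, Eq. (6) |
|---|---|---|---|---|---|---|
| 19.5 GHz | 14.1 | 3.0 | 10 GHz | $\le0.65$ | $\ge0.67$ | $\le0.99$ |
| 48.6 GHz | 5.65 | 2.5 | 8 GHz | $\le0.26$ | $\ge0.62$ | $\le0.91$ |

The ramp slopes are 53 and 63 GHz/ns. For the wider line, the ramp also exceeds the timed-readout ceiling of 0.52. Within the model, a line 18 times wider than the best one in Ref. [1] thus produces identical photons in most cycles. For the 2.7 GHz line, $W$ is comparable to $g$ and Eq. (3) imposes no restriction.

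These numbers are illustrative, for three reasons:

- The inputs come from different emitters, and the measured lines were fitted with Lorentzians.
- The noise must be slow compared with a nanosecond. Blue hBN centers remain stable for about $10^4$ lifetimes [13], but Ref. [1] does not give the corresponding time for the NIR centers.
- The cavity must store light for about 1 ns. This requires a quality factor well above $2\times10^6$ at a wavelength-scale volume, which is a severe fabrication demand.

## Conclusion

We have determined the leading-order minimum loss in converting a spectrally diffusing SQE into a source of identical photons. For broad lines, the yield of static structures falls at least as fast as $g/W$. One swept cavity approaches unit yield at large $C$, and no multimode network or modulation improves its leading error. For NIR centers in hBN, this offers a route to indistinguishable photons that requires neither narrowing nor tracking the line.

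The coefficient of $1/C$ in Eq. (7) and the exact optimum for $W\sim g$ remain open. Schemes that measure $\delta$, re-excite the SQE or use further electronic levels lie outside the model.

## Methods

### A. Bound for Static Structures

Absorb the constant $s$ into $h$, and let $H$ be the non-Hermitian Hamiltonian of Eq. (1). The operator $H-\delta+i\gamma/2$ maps the initial state $|e\rangle$ to $v$. It commutes with the evolution, which is a contraction. Its action on the state at time $T$ therefore has norm at most $g$.

The photonic component of this vector is $(h-\delta+i\gamma/2)\psi+av$. Hence $\|(h-\delta)\psi\|\le g(1+|a|)$. With $F_\delta=1+(h-\delta)^2/g^2$,

$$
\|F_\delta^{1/2}\psi\|^2\le1-|a|^2+(1+|a|)^2=2+2|a|.
$$

The Cauchy–Schwarz inequality gives

$$
|\langle u,\psi\rangle|^2\le(2+2|a|)\,\langle u,F_\delta^{-1}u\rangle .
$$

By the spectral theorem, $F_\delta^{-1}\le1$ and $\int\langle u,F_\delta^{-1}u\rangle\,d\delta=\pi g$. It follows that $Y\le4\pi gp_{\max}$, and also that

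$$
Y\le2\pi gp_{\max}+2\int p\,|a(T)|\,d\delta .
$$

For each $\delta$, $\int|a|^2dt\le1/\gamma$ and $\dot a$ is bounded, so $a(T)\to0$. Dominated convergence completes the proof of Eq. (3).

### B. Yield of a Linear Ramp

Let $b$ be the cavity amplitude and $d\in[D,D+W]$ the initial distance from resonance. Then

$$
i\dot a=\tilde\Delta a+gb,\qquad i\dot b=ga,\qquad\tilde\Delta=\alpha t-d-i\gamma/2. \tag{9}
$$

This is the Landau–Zener problem with decay and a finite starting time, whose special-function solutions are known [14–16]. We derive an integral form that permits explicit estimates.

*Exact amplitude.* With $\mathcal N^2=\alpha(1-e^{-\epsilon})/(2\pi)$, define

$$
P(t)=\mathcal N\int_0^\infty\tau^{i\nu}e^{-i\alpha\tau^2/2-i\tilde\Delta(t)\tau}\,d\tau,\qquad S=\frac{\dot P-i\tilde\Delta P}{ig}.
$$

Integrating the $\tau$ derivative of $\tau$ times the integrand gives

$$
\ddot P-i\tilde\Delta\dot P-i\alpha P+g^2P=0 .
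$$

Thus $\dot S=igP$, and Eq. (9) shows that $Pa+Sb$ is conserved.

As $t\to\infty$, rotating the contour to $\arg\tau=-\pi/4$ and applying Watson's lemma gives $P\sim\mathcal N\,\Gamma(1+i\nu)(i\tilde\Delta)^{-1-i\nu}$ and $\dot P\to0$. Since $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$, we obtain $|S|\to1$. Therefore $|b(\infty)|=|P(0)|$.

*Estimate.* Put $\tau_0=(d+i\gamma/2)/\alpha$. Deform the contour for $P(0)$ into the positive imaginary axis, followed by the line $\tau=\tau_0+e^{-i\pi/4}\sigma$ with $\sigma\in\mathbb R$. The connecting arcs vanish because $d>\gamma/2$.

The imaginary axis contributes at most

$$
\frac{\mathcal Ne^{-\epsilon/4}}{d}=\sqrt{1-e^{-\epsilon}}\ \frac{g\,e^{-\epsilon/4}}{\sqrt\epsilon\,d}.
$$

The line contributes a term of modulus

$$
\sqrt{1-e^{-\epsilon}}\;e^{-\gamma d/(2\alpha)}\,|\langle\tau^{i\nu}\rangle|,
$$

where the average is over a centered Gaussian $\sigma$ of variance $1/\alpha$. On this line, $\arg\tau>-\pi/4$ and $|\tau|\ge d/(\sqrt2\alpha)$. The second derivative of $\tau^{i\nu}$ is therefore bounded by $2\nu\sqrt{1+\nu^2}\,e^{\epsilon/8}\alpha^2/d^2$.

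The linear Taylor term about $\tau_0$ averages to zero, so $|\langle\tau^{i\nu}\rangle-\tau_0^{i\nu}|\le k_2/d^2$. In addition, $|\tau_0^{i\nu}|\ge1-\nu\gamma/(2d)$. Combining these estimates gives

$$
|b(\infty)|\ge\sqrt{1-e^{-\epsilon}}\left[e^{-\gamma d/(2\alpha)}-\frac{k_1}{d}-\frac{k_2}{d^2}\right].
$$

Averaging over $d$ and applying Jensen's inequality to the square and to the exponential yields Eq. (4).

### C. Determinant Bound for Arbitrary Structures

We use the polynomial description of control sequences familiar from magnetic resonance [17]. The argument is motivated by pulse-energy identities [18] and determinant formulas in inverse scattering [19], but does not rely on them. Throughout, $\Lambda=\ln(1+C)$.

*Step 1: Discretization.* Pass to the interaction picture, which removes $s$ and $h$ and preserves $\|v\|\le g$. Fix a unit vector $u$. Let $A(z)=\langle u,\psi(T)\rangle$ be the amplitude obtained when $\delta-i\gamma/2$ is replaced by a complex number $z$.

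Divide $[0,T]$ into $N$ steps of length $t_s<\pi/(2g)$. Let $Z$ multiply $|e\rangle$ by $\zeta$ and leave the optical modes unchanged. With $v_j=v(jt_s)$, define

$$
R_j=e^{-it_s(|e\rangle\langle v_j|+|v_j\rangle\langle e|)},\qquad U_j=R_jZ\cdots R_1Z,\qquad A_N(\zeta)=\langle u|U_N|e\rangle .
$$

The generators are bounded and piecewise continuous. The product formula therefore gives $A_N(e^{-izt_s})\to A(z)$ as $t_s\to0$.

Fix an integer $K\ge1$. If $K>N$, append steps with $R_j=1$, which leave $A_N$ unchanged. Norms of functions of $\zeta$ below refer to normalized measure on the unit circle.

*Step 2: Causality.* The survival amplitude $a_j=\langle e|U_j|e\rangle$ is a polynomial with powers $\zeta,\dots,\zeta^j$, and $\|a_j\|\le1$. Its leading coefficient is

$$
c_j=\prod_{i\le j}\cos(\|v_i\|t_s).
$$

Hence $\ln c_j^2\ge-j\ell$, where $\ell=-\ln\cos^2(gt_s)$.

The amplitude $y_j=\langle u|R_NZ\cdots R_{j+1}Z|e\rangle$ is also a polynomial. On the unit circle every factor is unitary, so $y_j=\langle u|U_NU_j^\dagger|e\rangle$. Insert $1=|e\rangle\langle e|+\Pi$, where $\Pi$ projects onto the optical modes. This gives

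$$
|y_j-A_N\bar a_j|^2\le\|\Pi U_N^\dagger u\|^2=1-|A_N|^2. \tag{10}
$$

An efficient single-mode transfer therefore requires multiplication by $A_N$ to remove almost all negative powers from every $\bar a_j$.

*Step 3: The determinant.* Let $\chi$ be analytic in the unit disk with $|\chi|\le1$. Write $\chi A_N=\sum_{k\ge0}f_k\zeta^k$, and set

$$
E=\|\chi\|^2-\sum_k|f_k|^2\ge0 .
$$

On the span of $\zeta^{-1},\dots,\zeta^{-K}$, let $B$ multiply by $\chi A_N$ and keep only the negative powers. Then $\|B\|\le1$ and

$$
\operatorname{tr}B^\dagger B=\sum_k[K-k]_+|f_k|^2 .
$$

Because $\chi y_j$ has no negative powers, Eq. (10) implies $\|B\bar a_j\|^2\le E$.

Let $X$ be the matrix with columns $\bar a_1,\dots,\bar a_K$. It is triangular, with diagonal entries $c_j$. The positive definite matrix $G=X^\dagger(1+CB^\dagger B)X$ satisfies

$$
\ln\det G\le\operatorname{tr}G-K\le CKE .
$$

Concavity gives $\ln(1+Cx)\ge\Lambda x$ for $0\le x\le1$, so also

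$$
\ln\det G\ge-\tfrac12\ell K(K+1)+\Lambda\operatorname{tr}B^\dagger B .
$$

Combining the two estimates and dividing by $K$,

$$
\Lambda\sum_k\Big[1-\frac kK\Big]_+|f_k|^2\le CE+\tfrac12\ell(K+1). \tag{11}
$$

*Step 4: Restoring decay.* Put $r=e^{-\gamma t_s}$. Define $t_*$ by $e^{-\gamma t_*}=C/(C+\Lambda)$, and choose $K=\lfloor t_*/t_s\rfloor$. Convexity gives

$$
r^k\le r^K+(1-r^K)\Big[1-\frac kK\Big]_+ .
$$

Together with Eq. (11), this yields

$$
\sum_kr^k|f_k|^2\le r^K\big(\|\chi\|^2-E\big)+\frac{1-r^K}{\Lambda}\left[CE+\tfrac12\ell(K+1)\right]. \tag{12}
$$

Our choice of $K$ ensures that $(1-r^K)C/\Lambda\le r^K$. The total coefficient of $E$ is nonpositive, so the terms containing $E$ can be dropped.

*Step 5: Continuous time.* Let $\phi$ be analytic for $\operatorname{Im}z<0$, with $|\phi|\le1$ and square-integrable boundary values. Take

$$
\chi(\zeta)=\phi\!\left(\frac{2}{it_s}\,\frac{1-\zeta}{1+\zeta}\right).
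$$

Then $\chi(e^{-izt_s})\to\phi(z)$, and a change of variables gives $(2\pi/t_s)\|\chi\|^2\le\int|\phi(x)|^2dx$.

By Parseval's identity, $2\pi/t_s$ times the left side of Eq. (12) equals the integral of $|\chi A_N|^2$, evaluated at $\zeta=e^{-i(\delta-i\gamma/2)t_s}$, over $|\delta|<\pi/t_s$. As $t_s\to0$, we have $\ell(K+1)/t_s\to g^2t_*$. Also, $\gamma t_*\le\Lambda/C$ implies $\pi g^2t_*\le W\Lambda/2$. Fatou's lemma now gives

$$
\int\big|(\phi A)(\delta-i\gamma/2)\big|^2d\delta\le\frac{C}{C+\Lambda}\int|\phi(x)|^2dx+\frac{W\Lambda}{2(C+\Lambda)}. \tag{13}
$$

*Step 6: Selecting the line.* Choose $\phi$ to be the outer function with boundary modulus $|\phi|^2=e^{-L}$, where

$$
L(x)=\begin{cases}0,&|x|\le W/2,\\ \ln(W/\gamma)+2\ln(2|x|/W),&|x|>W/2.\end{cases}
$$

That is, $-\ln|\phi|^2$ in the lower half-plane is the Poisson integral of $L$. Since $W\ge\gamma$, we have $|\phi|\le1$, and direct integration gives $\int|\phi(x)|^2dx=W+\gamma$.

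Let $m(x)$ be the weight inside $[-W/2,W/2]$ of a normalized Lorentzian with center $x$ and half-width $\gamma/2$. Then

$$
\int_{|x|>W/2}m\,dx=\frac2\pi\int_0^W\arctan\frac{\gamma}{2\xi}\,d\xi\le\frac\gamma\pi\left[1+\ln\Big(1+\frac{2W}\gamma\Big)\right].
$$

For $|x|>W/2$ we also have $m(x)\le\gamma W/[2\pi(x^2-W^2/4)]$. The identity $\int_1^\infty\ln x\,dx/(x^2-1)=\pi^2/8$ then shows that the term $2\ln(2|x|/W)$ contributes at most $\pi\gamma/2$ to $\int Lm\,dx$. Using $1-e^{-x}\le x$, we obtain

$$
\int_{-W/2}^{W/2}\left[1-|\phi(\delta-i\gamma/2)|^2\right]d\delta\le\int Lm\,dx\le W\vartheta-\gamma .
$$

Finally, $|A|\le1$ implies $|A|^2\le|\phi A|^2+1-|\phi|^2$. Integrating over the line and applying Eq. (13) gives

$$
\frac1W\int_{-W/2}^{W/2}|A(\delta-i\gamma/2)|^2d\delta\le\frac{C+\Lambda/2}{C+\Lambda}+\vartheta .
$$

This holds for every $u$, which proves Eq. (6).

### D. General Lineshapes

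Set $w_c=2\pi g^2/\gamma=CW$.

*Lower bounds on the error.* A symmetric density that is nonincreasing in $|\delta|$ is a mixture of centered flat-top densities of width $w$. The mixing probability measure is $d\mu(w)=-w\,d[p(w/2)]$.

Apply Eq. (6) to each component with $w\ge\gamma$, using the same controls and the same $u$. Every component has nonnegative error. In the broad-line limit $\gamma/W\to0$, so the edge term vanishes at each fixed $w/W$. Fatou's lemma gives

$$
\mathcal E\ge\int\Phi(w_c/w)\,d\mu(w),\qquad\Phi(c)=\frac{\ln(1+c)}{2[c+\ln(1+c)]}\ge\frac{\ln c-1}{2c}.
$$

The last inequality follows from $(1+x)^{-1}\ge1-x$ and $\ln^2(1+c)\le c$.

For a line of finite variance, $\int w\,d\mu=4\langle|\delta|\rangle=W$. This gives the lower bound in Eq. (7), with the finite constant

$$
c_p=1+\int\frac wW\ln\frac wW\,d\mu .
$$

For a Lorentzian, $d\mu=(4/\pi)x^2(1+x^2)^{-2}dx$ with $x=w/W$. Keeping only $x<C$ gives

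$$
\mathcal E\ge\frac{2}{\pi C}\int_0^C\frac{x^3[\ln(C/x)-1]}{(1+x^2)^2}\,dx=\frac{(\ln C)^2+O(\ln C)}{\pi C}.
$$

*Segmented sweeps.* Choose finitely many disjoint detuning intervals, fixed in units of $W$. Sweep the resonance across them in turn, with slopes $2\pi g^2/\epsilon_i$, jumping from each interval to the next. Suppose that $\delta$ lies in the interior of interval $i$ and is crossed at time $t_\delta$. We claim that in the broad-line limit

$$
|b(T)|^2\to(1-e^{-\epsilon_i})\,e^{-\gamma t_\delta}. \tag{14}
$$

To prove this, put $\tilde\Delta=\delta+s(t)-i\gamma/2$ and $\beta=g/\tilde\Delta$. The equations of motion give

$$
\begin{aligned}
\partial_t(a+\beta b)&=-i(\tilde\Delta+g\beta)(a+\beta b)+(ig\beta^2+\dot\beta)\,b,\\
\partial_t(b-\beta a)&=ig\beta\,(b-\beta a)+(ig\beta^2-\dot\beta)\,a .
\end{aligned}
$$

Fix a large $M$ and consider the times when $|\operatorname{Re}\tilde\Delta|\ge Mg$. There, $|\beta|$ and $\int(g|\beta|^2+|\dot\beta|)\,dt$ are $O(1/M)$. The jumps of $\beta$ tend to zero. So does $\int|\operatorname{Im}g\beta|\,dt=\tfrac\gamma2\int|\beta|^2dt$, because $\gamma/g\to0$.

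Up to errors $O(1/M)$, the system therefore reaches the crossing with $|a|=e^{-\gamma t_\delta/2}$ and $b=0$, and $|b|$ stays constant after it. The crossing lasts a time $O(M/g)$, during which decay vanishes in the limit. Taking $M\to\infty$ and using the Landau–Zener transfer probability $1-e^{-\epsilon_i}$ [14] proves Eq. (14).

*Upper bounds on the error.* Order the intervals by increasing $\xi=2|\delta|$, alternating between the two sides of the line, up to a cutoff $\xi_{\max}$. As the intervals are refined, $\gamma t_\delta\to w_c^{-1}\int_0^\xi\epsilon(\xi')\,d\xi'$. The density of $\xi$ is $p(\xi/2)$, so Eq. (14) gives

$$
\mathcal E\le\int_0^{\xi_{\max}}p(\xi/2)\left[e^{-\epsilon(\xi)}+\frac1{w_c}\int_0^\xi\epsilon(\xi')\,d\xi'\right]d\xi+\Pr(\xi>\xi_{\max}).
$$

For a line of finite variance, choose $\epsilon=\ln2C$ and let $\xi_{\max}\to\infty$. Since $\langle\xi\rangle=W/2$, this gives the upper bound in Eq. (7).

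For a Lorentzian, choose $\xi_{\max}=w_c$ and $\epsilon=\ln(w_c/\xi)$. Then

$$
\mathcal E\le\frac{2}{\pi C}\left[1+\int_0^C\frac{x\,[2+\ln(C/x)]}{1+x^2}\,dx\right]=\frac{(\ln C)^2+O(\ln C)}{\pi C},
$$

which completes the proof of Eq. (8).

## Data Availability Statement

No experiments or simulations were performed. Table I follows from the stated formulas and the parameters of Ref. [1].
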